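\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\sA}{\mathsf A}\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}\newcommand{\sH}{\mathsf H}
\newcommand{\Sreg}{S^{\mathrm{reg}}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\QDM}{QDM}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conv}{Conv}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\Asym}{Asym}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
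\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Toric local mirror symmetry without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mochizuki identified a GKZ-hypergeometric system with the local quantum $D$-module of a sum of line bundles on a toric manifold, as mixed TEP-structures, when the total space has nef anticanonical class. We prove such an isomorphism for the big quantum cohomology of every semiprojective toric orbifold, with no condition on the anticanonical class. In general the GKZ-system is too large, and we replace it by the part cut out by a Milnor ball. Its weight filtration corresponds to the perverse filtration of the affinization map, and its vanishing cycles to $K$-theory with compact supports. Both sides are graded polarized variations of mixed twistor structure on a whole neighbourhood of the large radius limit.
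\end{abstract}

\section{Introduction}

\subsection{Mixed TEP-structures in local mirror symmetry}

A TE-structure on a complex manifold $U$ is a vector bundle on $\C_\lambda\times U$ with a flat meromorphic connection $\nabla$ such that $\lambda\nabla$ is logarithmic along $\lambda=0$ \cite{He}. A mixed TEP-structure has in addition a finite increasing filtration $W$ by flat subbundles, and flat perfect $(-1)^w$-symmetric pairings
$\cP_w:\Gr^W_w\otimes j^*\Gr^W_w\to\lambda^{-w}\cO$, where $j(\lambda)=-\lambda$.

T.~Mochizuki \cite{Mo} found such structures on better behaved GKZ-systems. Let $N$ be a lattice of rank $n\ge1$ with dual $M$. Put $T=\Spec\C[N]$ and $\varpi=\bigwedge_i dt_i/t_i$. Let $\cA=\{a_j\}\subset N\setminus\{0\}$ be a finite set generating $N$, let $C$ be the cone it spans, and put $F=\sum_jx_jt^{a_j}$. Let $\Sreg\subset\C^{\cA}$ be the open set where $F$ is non-degenerate at infinity.

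We write $\cV$ for the top cohomology of $\lambda d+dF$ on the logarithmic forms of $\Spec\C[C\cap N]$. It is a TE-structure on $\Sreg$, generated by the forms $t^c\varpi$, with the connection $d+d(F/\lambda)$. It underlies a mixed twistor $D$-module, and a lattice point $v$ in the interior of $C$ determines a graded polarization \cite[\S6.2]{Mo}. (The vector $\boldsymbol b$ there is $-v$. If $C=N_\R$, we take $-v\notin\cA\cup\{0\}$.) This gives a mixed TEP-structure $(\cV,W,\cP)$. We normalize the weights as in \cite[\S7.1.2]{Mo}, so that $W_{-n-1}=0$.

The main theorem of \cite{Mo} (Theorem 1.7 and \S7.5) concerns the total space of $\bigoplus\mathcal L_i^\vee$ over a projective toric manifold $X$. It assumes that the $\mathcal L_i$ and $-K_X-\sum\mathcal L_i$ are nef, and that $\cA$ is the set of rays. It identifies $(\cV,W,\cP)$ with the small local quantum $D$-module, up to a constant factor in $\cP$. The proof specializes Givental's isomorphism for a weak Fano compactification.

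We dispense with the bundle structure, the smoothness and the positivity of $c_1$. We also match the integral structures and prove the twistor property.

\subsection{Main result}

\subsubsection{Toric data}

Let $Y$ be the toric orbifold of a simplicial fan $\Sigma$ with ray vectors $a_1,\dots,a_m\in N$. We assume only that $Y$ is semiprojective: the support $C$ of $\Sigma$ is convex of dimension $n$, and $\Sigma$ has a strictly convex piecewise linear function. This is the usual condition under which the non-equivariant quantum product is defined. For $Y=\bigoplus\mathcal L_i^\vee$ it means that the $\mathcal L_i$ are nef.

Enlarge $\{a_1,\dots,a_m\}$ to any finite set $\cA\subset C\cap N\setminus\{0\}$ generating $N$, and fix $v$ as above. We identify cones with subsets of $\{1,\dots,m\}$, and $\sigma$ always denotes a maximal cone. Let $\Psi:C\to\R^m_{\ge0}$ be the piecewise linear map sending $a_i$ to the $i$-th basis vector, and put $|c|=\sum_i\Psi_i(c)$. We regard $\log x_1,\dots,\log x_m$ as coordinates and put
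\[
w_c=x^{\Psi(c)}t^c,\qquad w_i=x_it^{a_i}\ (i\le m),\qquad
y_j=x_jx^{-\Psi(a_j)}\ (j>m),\qquad Q^d=\prod_{i\le m}x_i^{d_i}.
\]
The vectors $\Psi(c)+\Psi(c')-\Psi(c+c')$ for $c,c'\in C\cap N$ lie in the Mori cone and generate a lattice in $H_2(Y,\Q)\subset\Q^m$ \cite[\S2]{CCIT}. The exponent $d$ ranges over the intersection $\Lambda_+$ of this lattice with the Mori cone.

Thus $q=(Q,y)$ is a point of $\Spec\C[\Lambda_+]\times\C^{|\cA|-m}$, whose origin $o$ is the large radius limit. Let $\cU$ be the neighbourhood of $o$ given by $|Q^d|<\epsilon$ for $d\neq0$ and $|y_j|<\epsilon$. Its inverse image $U$ in the space of $(\log x_1,\dots,\log x_m,y)$ is convex. We denote points of $U$ by $x$.

\subsubsection{The A-side}

The components $Y_b$ of the inertia stack $IY$ are indexed by the $b\in C\cap N$ with all $\Psi_i(b)<1$. Put $H=H^*(IY,\C)$. Let $u_i$ be the class of the toric divisor $D_i$, and let $\mu$ be half the Chen--Ruan degree. The quantum product is written $\star$, and all other products are taken componentwise on $IY$. The quantum $D$-module $\QDM(Y)$ is the trivial bundle with fibre $H$ and connection
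\[
\nabla=d+\lambda^{-1}(d\tau\star)+(\mu-\lambda^{-1}E\star)\,d\lambda/\lambda,
\]
where $E$ is the Euler field.

Let $\pi:IY\to Y_0=\Spec H^0(Y,\cO_Y)$ be the natural proper map. For a component $Z$ of $IY$ of dimension $d$, we define $W$ by perverse truncation:
\begin{equation}\label{eq:W}
W_{k-n}H^{d+i}(Z)=\operatorname{Im}\Bigl(H^i\bigl(Y_0,{}^p\tau_{\le i+k}(R\pi_*\C_Z[d])\bigr)\to H^{d+i}(Z)\Bigr).
\end{equation}
The Poincar\'e pairing, taken equivariantly for the circle $v$, has poles in the equivariant parameter. Its polar part of order $k$ gives a form $P_k$ on $\Gr^W_{k-n}H$ (see \S\ref{sec:J}). We put $\cP_{k-n}=\lambda^{n-k}P_k$.

Let $\tau=\sum u_i\log x_i+\tau'(q):U\to H$ be the mirror map of \cite{CCIT}. Here $\tau'$ and the product $\star_\tau$ are holomorphic on $\cU$, and $\tau'(o)=0$. The derivative $\partial\tau/\partial y_j$ at $o$ is the Chen--Ruan class attached to $a_j$. Hence a large $\cA$ reaches every direction of big quantum cohomology apart from the trivial direction $H^0(Y)$.

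The connection $\tau^*\nabla$ is logarithmic in $Q$ with nilpotent residues. So it has a fundamental solution $L\,x^{-u/\lambda}$ along $U$, where $L$ is holomorphic on $\cU\times\C^*_\lambda$, equals $1$ at $o$, and has Taylor coefficients polynomial in $\lambda^{-1}$. Put $\xi_i=[\cO(D_i)]$, and let $\Ch:K(Y)\otimes\C\simeq H$ be the multiplicative isomorphism with $\Ch(\xi_i)|_{Y_b}=e^{2\pi\ii(u_i-\Psi_i(b))}$. Iritani's integral structure \cite{Ir1} consists of the flat sections
\begin{equation}\label{eq:s}
\mathfrak s(V')=\sA\,(x/\lambda)^{-u}\Ch(V'),\qquad
\sA=L\lambda^{-\mu}\widehat\Gamma,\qquad
\widehat\Gamma|_{Y_b}=\prod_{i\le m}\Gamma\bigl(1+u_i-\Psi_i(b)\bigr),
\end{equation}
for $V'\in K(Y)$, where $(x/\lambda)^u=\prod_{i\le m}(x_i/\lambda)^{u_i}$.

Let $K^c(Y)$ be the Grothendieck group of coherent sheaves supported over the torus fixed point of $Y_0$. Each $V\in K^c(Y)$ defines a flat functional $Z_V$, whose value on $\mathfrak s(V')$ is the Euler characteristic of $V\otimes V'$.

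\subsubsection{The B-side}

In general the rank of $\cV$ exceeds $\dim H$. We select part of $\cV$ as follows. Fix a Euclidean norm on $N_\R$ and a small $\eta>0$. With $\theta=\arg\lambda$, put
\[
p=\sum_{i\le m}|w_i|a_i,\qquad f=-\operatorname{Re}(e^{-\ii\theta}F),\qquad
B=\{t\in T:\|p\|<1\},\qquad B^+=B\cap\{f>\eta\}.
\]
We shall see that the groups $H_n(B,B^+;\Z)$ form a local system on $\C^*_\lambda\times U$. Let $\cV^0$ be the dual flat bundle.

Locally in $(x,\theta)$, represent a basis of the local system by fixed chains $\Delta$. The integrals $(2\pi\ii)^{-n}\int_\Delta e^{F/\lambda}w_c\varpi$ define a section $[w_c\varpi]$ of $\cV^0$, which is independent of the chains up to $O(e^{-\eta/|\lambda|})$. We extend the sheaf $\cV^0$ across $\lambda=0$ by taking those holomorphic sections which, locally in $(x,\theta)$, are finite combinations of the $[w_c\varpi]$ with bounded coefficients.

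\subsubsection{The isomorphism}

A hat on a module denotes completion along $\lambda=0$.

\begin{thm}\label{thm:main}
Let $Y$ be any semiprojective toric orbifold, and let $\cA$ and $v$ be as above. If $\eta$ is small, and $\cU$ is then taken small enough, the following hold.
\begin{enumerate}
\item[(i)] $\cV^0$ is a TE-structure on $U$. Over the part of $U$ lying above $\Sreg$, asymptotic expansion of the $[w_c\varpi]$ identifies $\widehat\cV^0$ with a direct summand of $(\widehat\cV,W,\cP)$. The induced filtration and pairings converge, and extend over $U$.
\item[(ii)] There are a constant $\alpha\ne0$ and a holomorphic isomorphism of mixed TEP-structures
\[
(\cV^0,W,\alpha^{-1}\cP)\simeq\tau^*(\QDM(Y),W,\cP).
\]
It identifies $H_n(B,B^+;\Z)$ with the lattice $\{Z_V:V\in K^c(Y)\}$.
\item[(iii)] With the real structure given by this lattice, both sides are graded polarized variations of mixed twistor structure on all of $U$.
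\item[(iv)] The summand in (i) is all of $\widehat\cV$ if and only if $-K_Y$ is nef and $|a_j|\le1$ for all $j$. In that case $U$ lies above $\Sreg$, the identification $\cV\simeq\cV^0$ is holomorphic, and the lattice is the rapid decay homology of $(T,F/\lambda)$.
\end{enumerate}
\end{thm}

Mochizuki's theorem is a special case of (ii) and (iv), by Proposition \ref{prop:A}(c). As in that theorem, the constant $\alpha$ is not evaluated.

\begin{rem}
Coates, Corti, Iritani and Tseng \cite{CCIT} proved a mirror theorem for these $Y$ which is formal in $\lambda$ and does not involve weights; see also \cite{Ir3}. It is our input from Gromov--Witten theory. They point out that integral and real structures are missing from their result. For compact $Y$ with nef $c_1$ see \cite{Ir1,RS,Fa}, and for central charges of Calabi--Yau $Y$ see \cite{Ha}.

Konishi and Minabe \cite{KM} obtained a filtration and graded pairings from the equivariant Poincar\'e pairing, and we use their construction. Shamoto \cite{Sh} constructed mixed Frobenius manifolds for local toric surfaces on both sides. Reichelt and Walther \cite{RW} computed the weight graded pieces of GKZ-systems. Wang \cite{Wa} compares a different filtration, the limit weight filtration, with compact weak Fano stacks numerically. That \eqref{eq:W} is mirror to a weight filtration is in the spirit of the mirror P=W conjecture \cite{HKP}.
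\end{rem}

\subsubsection{Idea of the proof}

We avoid the quantum cohomology of a compactification. Instead, we show in \S\ref{sec:J} that both weight filtrations are Jantzen filtrations for one deformation parameter. The equivariant theorem of \cite{CCIT} then compares them formally (\S\ref{sec:formal}). The formal isomorphism can diverge (Example \ref{ex}). To obtain a holomorphic one, we compute the vanishing cycles in a piecewise linear model (\S\ref{sec:cycles}), and show that their periods have the formal isomorphism as asymptotic expansion (\S\ref{sec:periods}). The twistor property comes from the Hodge--Riemann relations for $\pi$ (\S\ref{sec:twistor}).

\section{Jantzen filtrations}\label{sec:J}

\subsection{A construction}\label{sub:J}

We recall a construction used in \cite{BB} and \cite{KM}. Let $H_!\subset H_*$ be free $\C[\chi]$-modules of finite rank which agree after inverting $\chi$. Suppose that they are dual lattices for a symmetric pairing $P$. For $k\ge0$, let $J_k$ be the image of $\{a\in H_*:\chi^ka\in H_!\}$ in $H_*/\chi H_*$, and put $J_{-1}=0$. For such lifts $a,a'$, put
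\[
P_k(a,a')=\chi^kP(a,a')|_{\chi=0}.
\]
Equivalently, consider
\begin{equation}\label{eq:Xi}
\Xi=H_*/\chi H_!,\qquad \langle a,a'\rangle=\Res_{\chi=0}P(a,a')\,d\chi/\chi .
\end{equation}
This pairing is perfect, and $\chi$ is nilpotent on $\Xi$ with cokernel $H_*/\chi H_*$. The space $J_k$ is the image of $\ker\chi^{k+1}$. By the Jordan normal form, it is also the image of the $k$-th step of the monodromy filtration of $\chi$. Hence $\Gr^J_k$ is the $k$-th primitive part, and $P_k=\langle\chi^k\,\cdot\,,\,\cdot\,\rangle$ is perfect on it.

We use the same definitions in families, and for pairings between the fibres at $\lambda$ and $-\lambda$.

\subsection{The A-side}

Let $\C^*$ act on $Y$ through $v$, with equivariant parameter $\chi$, so that $\sum u_ia_i=\chi v$. Let $\sH_*$ and $\sH_!$ be the equivariant cohomology of $IY$ with arbitrary and with compact supports. They are dual for the orbifold Poincar\'e pairing $(\cdot,\cdot)$. They agree after inverting $\chi$, because the fixed locus is compact. So \S\ref{sub:J} gives $J_k$ and $P_k$ on $H$.

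\begin{prop}\label{prop:A}
\begin{enumerate}
\item[(a)] $J_k$ is the space $W_{k-n}$ of \eqref{eq:W}.
\item[(b)] Let $Z$ be a component of $IY$ of dimension $d$, let $\omega\in H^2(Y,\R)$ be ample, and let $2e+l=d-k$ with $l\ge0$. On $\Gr^J_kH^*(Z)$, the map $\omega^l$ is bijective from degree $2e$ to degree $2e+2l$. If $a\ne0$ has degree $2e$ and $\omega^{l+1}a=0$, then $(-1)^eP_k(\omega^la,\inv^*\bar a)>0$.
\item[(c)] $(\QDM(Y),W,\cP)$ is a mixed TEP-structure. In the setting of \cite{Mo}, with $v$ the fibrewise scaling, its restriction to $H^2$ is that of \cite[\S7.4.1]{Mo}, where the connection is written with the opposite sign of $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
We pass to coarse spaces. The action contracts $Y_0$ to its fixed point $0$. Let $\C^*$ act on $\C$ with weight one, and put
\[
\bar Z=\bigl((Z\times\C)\setminus(\pi^{-1}(0)\times0)\bigr)/\C^*,\qquad
\bar Y_0=\bigl((Y_0\times\C)\setminus(0,0)\bigr)/\C^*.
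\]
These are projective compactifications, $\bar Z$ has quotient singularities, and $\pi$ extends to $\bar\pi:\bar Z\to\bar Y_0$. The equivariant cohomology of $Z\times\C$ with supports in $\pi^{-1}(0)\times0$ is $\chi\sH_!(Z)$. The long exact sequence therefore gives $H^*(\bar Z)=\sH_*(Z)/\chi\sH_!(Z)$. Here $\chi$ becomes the class $\gamma$ of the divisor at infinity, which is the pull-back of an ample class on $\bar Y_0$. By the residue formula \cite{Ka}, $\int_{\bar Z}=\Res_{\chi=0}\chi^{-1}\int_Z$. So \eqref{eq:Xi} is $\bigoplus_ZH^*(\bar Z)$ with its Poincar\'e pairing.

Write $R\bar\pi_*\C[d]=\bigoplus_e\mathcal F_e[-e]$ by the decomposition theorem. The class $\gamma$ satisfies hard Lefschetz on each $H^*(\bar Y_0,\mathcal F_e)$. So the $k$-th step of its monodromy filtration is $\bigoplus_e\bigoplus_{l\ge-k}H^l(\bar Y_0,\mathcal F_e)$, as in \cite{dCM}. In degree $d+i$ this is the sum over $e\le i+k$. Restriction to $Y_0$ is surjective on $H^*(\bar Z)$, hence on each summand. This proves (a).

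The class $\omega$ extends to a $\bar\pi$-ample class. Then (b) is the relative hard Lefschetz theorem, together with the Hodge--Riemann relations for classes primitive for both $\gamma$ and $\omega$ \cite[\S2.1]{dCM}. These hold for quotient singularities by \cite{Sa}. The sign is the classical one, since the relations are limits of those for $\gamma+\varepsilon\omega$.

The equivariant quantum connection and grading operator preserve $\sH_*$ and $(\cdot,\cdot)$, and hence $\sH_!$. So $J_k$ and $\lambda^{n-k}P_k$ are flat. In the setting of \cite{Mo}, $\bar Y$ is the projective completion used there, and the filtration and pairings of \cite[\S7.3.4]{Mo} are defined by $\gamma$ exactly as above. The product there counts curves of $\gamma$-degree zero. Such a connected curve is contracted by $\bar\pi$, so it lies in $Y$ or is disjoint from $Y$. Hence that product is the quantum product of $Y$.
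\end{proof}

\subsection{The GKZ side}\label{sub:B}

Take a smooth projective toric compactification $X$ of $T$ whose fan refines the normal fan of $\Conv(\cA\cup\{0\})$, and on which $t^v$ is a morphism to $\mathbb P^1$. Let $D$ be the boundary and $D_F$ the pole divisor of $F$. The function $t^v$ vanishes on every other component of $D$. Put $F_\chi=F-\chi\log t^v$. Over $\Sreg\times\C^2_{\lambda,\chi}$ consider the complexes
\[
\cK^l_*=\Omega^l_X(\log D)(lD_F),\qquad \cK^l_!=\cK^l_*(-D-nD_F),
\]
with differential $\lambda d+dF_\chi$.

By non-degeneracy, $dF$ is a nowhere vanishing section of $\cK^1_*$ near $D_F$. So allowing arbitrary poles along $D_F$ does not change the cohomology. It is therefore computed by $\C[C\cap N]\otimes\bigwedge^\bullet N$ for $\cK_*$, and by the subcomplex of interior monomials for $\cK_!$ (compare \cite[\S2.2.6, \S6.1.6]{Mo}). In particular it vanishes above degree $n$. The wedge product makes $\cK_!$ at $\lambda$ Serre dual to $\cK_*$ at $-\lambda$. Hence only the $n$-th direct images $\cH_!$ and $\cH_*$ are non-zero. They are locally free and have a perfect pairing $P$. We have $\cH_*/\chi\cH_*=\cV$, and $\lambda^nP$ is flat along $\partial_{x_j}$ and $\lambda\partial_\lambda+\chi\partial_\chi$.

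Filter the quotient of the two monomial complexes by the proper faces of $C$. For each face choose $\mathbf m\in M$ vanishing on it with $\langle\mathbf m,v\rangle\ne0$. On the corresponding graded piece, contraction with $\mathbf m$ is a null-homotopy of $-\langle\mathbf m,v\rangle\chi$. Thus $\cH_!\to\cH_*$ is bijective off $\chi=0$, and \S\ref{sub:J} gives $J_k$ and $P_k$ on $\cV$.

\begin{prop}\label{prop:B}
On $\lambda\ne0$ we have $J_k=W_{k-n}$ and $\cP_{k-n}=\alpha_1\lambda^{n-k}P_k$, for a constant $\alpha_1\ne0$ independent of $k$.
\end{prop}

\begin{proof}
By flatness we may put $\lambda=1$. We work with algebraic $D$-modules on all of $\C^\cA$. Let $\mathsf M$ be the GKZ $D$-module which restricts to $\cV$. Let $\psi$ be the unipotent nearby cycles along $z=0$ of the twisted Gauss--Manin system of $F+zt^{-v}$, and let $\cN$ be the action of $z\partial_z$ on $\psi$.

By \cite[\S6.3.2]{Mo} and the definitions in \cite[\S4.2.1, Appendix B]{Mo}, we have $\mathsf M=\operatorname{Cok}\cN$, and $W_{k-n}$ is the image of the $k$-th step of the monodromy filtration. Moreover $\cP_{k-n}=\langle\cN^k\,\cdot\,,\,\cdot\,\rangle_\psi$, where $\langle\cdot,\cdot\rangle_\psi$ comes from a duality between $\psi$ and its analogue at $\lambda=-1$ for which $\cN$ is skew.

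By \cite[\S2.6.2]{Mo}, $\psi$ is the direct image of Beilinson's maximal extension of $e^F$ along $t^v$. For the inclusion $\iota:T\to X$ and a formal parameter $s$, this extension is the cokernel of $s\,\iota_!(e^Ft^{sv})\to\iota_*(e^Ft^{sv})$, and $\cN=-s$. Thus $\psi|_{\Sreg}=\cH_*/\chi\cH_!$ with $\cN=\chi$. This proves the first claim.

The self-duality of the maximal extension gives a second duality of $\psi$. On $\Sreg$ it is the pairing \eqref{eq:Xi}, up to a constant. The two dualities differ by an automorphism of $\psi$ commuting with $\cN$. Hence the graded pairings differ by the induced automorphism of $\mathsf M$. But $\mathsf M$ is the Fourier transform of the direct image of $\cO_T$ under the locally closed embedding $t\mapsto(t^{a_j})_j$. So $\End\mathsf M=\C$.
\end{proof}

\section{The formal comparison}\label{sec:formal}

\subsection{An estimate}

We write $o(1)$ for quantities which tend to zero uniformly as $\cU$ shrinks. For $c\in C\cap N$, write $c=\sum_{i\in\sigma}c^\sigma_ia_i$. Then
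\begin{equation}\label{eq:mono}
w_c=Q^{\Psi(c)-c^\sigma}\prod_{i\in\sigma}w_i^{c_i^\sigma}.
\end{equation}
The exponent of $Q$ equals $\Psi(c)+\Psi(c')-\Psi(c+c')$ for $c'$ deep in $\sigma$. So it lies in $\Lambda_+$, and it is non-zero when $c\notin\sigma$. Fix $R>2$ with $\Psi_i<R-1$ on the unit ball of $C$.

\begin{lem}\label{lem:est}
At any point with $\max_i|w_i|\le R$ there is a $\sigma$ such that $w_i=o(1)$ for $i\notin\sigma$. In the coordinates $\log w_i$ $(i\in\sigma)$ we then have
\[
F=\sum_{i\in\sigma}w_i+o(1),\qquad p=\sum_{i\in\sigma}|w_i|a_i+o(1),
\]
together with first derivatives. Also $|w_i|=\Psi_i(p)+o(1)$ for all $i\le m$.
\end{lem}

\begin{proof}
If $I\subset\{1,\dots,m\}$ is not a cone and $c=\sum_{i\in I}a_i$, then $\prod_{i\in I}w_i=Q^dw_c$ with $d\in\Lambda_+\setminus\{0\}$. Since $w_c$ is bounded, $\min_{i\in I}|w_i|=o(1)$. So the indices for which $|w_i|$ exceeds a suitable $o(1)$ form a cone. The rest follows because $y_jw_{a_j}=o(1)$ and $\Psi$ is Lipschitz.
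\end{proof}

Call a logarithmic critical point of $F_\chi$ \emph{small} if $\max|w_i|\le R$ there. By the lemma, it then has $\max|w_i|=O(|\chi|)+o(1)$. So for $|\chi|$ small, the small critical points form an open and closed part of the critical locus.

\subsection{The equivariant mirror theorem}

Put $u_j=0$ for $j>m$. For $c\in C\cap N$ define the formal power series in $q$
\begin{equation}\label{eq:G}
\sG_c=x^{\Psi(c)}\sum_\ell\ \prod_j\frac{(x_j/\lambda)^{\ell_j}}{\Gamma(1+u_j+\ell_j)}\ \mathbf 1_{b(\ell)},\qquad
b(\ell)=\sum_{i\le m}(\lceil\ell_i\rceil-\ell_i)a_i .
\end{equation}
Here $\mathbf 1_b$ is the unit of $H^*(Y_b)$. The sum is over those $\ell\in\Q^m\times\Z_{\ge0}^{|\cA|-m}$ for which $\sum\ell_ja_j=-c$ and $\{i:\ell_i\notin\Z_{\ge0}\}$ is a cone.

At a non-degenerate critical point $z_0\in T$, choose coordinates with $F_\chi=\mathrm{const}+\sum z_i^2/2$. A form $\Omega$ is formally cohomologous there to $\Asym_{z_0}(\Omega)\,dz_1\cdots dz_n$, where $\Asym_{z_0}(\Omega)\in\C[[\lambda]]$ is its normalized stationary phase expansion.

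\begin{thm}[{\cite[Theorems 4.28, 6.11 and \S7]{CCIT}; see also \cite[\S4]{Ir3}}]\label{thm:CCIT}
There are $\sH_*$-valued formal series $\Theta(w_c\varpi)$ in $\lambda$, with coefficients holomorphic on a fixed neighbourhood of $(q,\chi)=(o,0)$, which have the following properties.
\begin{enumerate}
\item[(M1)] The linear extension $\Theta$ kills the image of $\lambda d+dF_\chi$, is surjective, and is compatible with the connections.
\item[(M2)] At $\chi=0$ we have $\Theta(w_c\varpi)=\sA\,\sG_c$ as power series in $q$. This series is homogeneous of degree $|c|$, where $\deg\lambda=1$, $\deg Q^d=c_1(Y)\cdot d$, $\deg y_j=1-|a_j|$, and $H$ is graded by $\mu$.
\item[(M3)] Where the small critical points are non-degenerate and lie in $T$,
\[
\bigl(\Theta(\Omega)(\lambda),\Theta(\Omega')(-\lambda)\bigr)
=\sum_{z_0\ \mathrm{small}}\Asym_{z_0}(\Omega)(\lambda)\,\Asym_{z_0}(\Omega')(-\lambda).
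\]
\end{enumerate}
\end{thm}

We have restricted their torus to the circle $v$. Property (M2) is their identity $\mathrm{Loc}=M\circ\Theta$, with the hypergeometric factors written as ratios of $\Gamma$-functions.

\subsection{A decomposition}

\begin{prop}\label{prop:formal}
Over the part of $U$ above $\Sreg$, the formal mixed TEP-structure $(\widehat\cV,W,\cP)$ is the direct sum of $\ker\Theta$ and a complement. For a constant $\alpha\neq0$, $\Theta$ maps this complement isomorphically onto the completion of $\tau^*(\QDM(Y),W,\alpha\cP)$.
\end{prop}

\begin{proof}
Modulo any power of $\lambda$, the complexes $\cK_*$ and $\cK_!$ are exact off the logarithmic critical locus. Separate the small critical points from the others. For $|\chi|$ small this gives flat decompositions $\widehat\cH_\bullet=\widehat\cH_\bullet^0\oplus\widehat\cH_\bullet^\infty$ for $\bullet=*,!$. They are compatible with $\cH_!\to\cH_*$. They are orthogonal for $P$, because the supports are disjoint.

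For $\chi\ne0$ there are no critical points on $D$, since $v$ is not in the span of a proper face of $C$. The total critical locus in $T$ is smooth, being cut out by independent equations which are affine linear in $x$. So for generic $(x,\chi)$ all critical points are non-degenerate, and $P$ is a sum of local terms. In Morse coordinates, the local value of $P$ on the generator $dz_1\cdots dz_n$ is a series in $\lambda$ which depends only on $n$. Rescaling $z$ shows that it is a constant $\alpha_2\ne0$. By (M3) and continuity,
\[
P(a^0,a'^0)=\alpha_2\,(\Theta a,\Theta a')\qquad(a,a'\in\widehat\cH_*),
\]
where $a^0$ is the component of $a$ in $\widehat\cH^0_*$.

Both pairings are non-degenerate and $\Theta$ is surjective. Hence $\ker\Theta=\widehat\cH^\infty_*$, and $\Theta$ identifies $\widehat\cH_*^0$ with the completed bundle $\sH_*$. Taking dual lattices, it identifies $\widehat\cH^0_!$ with $\sH_!$. The construction of \S\ref{sub:J} commutes with completion, by flatness. So $J_k$ and $P_k$ split, and their first summands are those of the A-side, up to $\alpha_2$.

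Finally, $W_{k-n}\cV$ is a subbundle, so by Proposition \ref{prop:B} it is the $\lambda$-saturation of $J_k$. It therefore splits too. On the first summand $J_k$ is already saturated. Propositions \ref{prop:A} and \ref{prop:B} now give the claim with $\alpha=\alpha_1\alpha_2$.
\end{proof}

\section{Vanishing cycles}\label{sec:cycles}

\subsection{Statement}

Let $\bT$ be the torus of $Y$, and give $\xi_i$ its natural linearization. The character $\mathbf m\in M$ is then $\prod\xi_i^{\langle\mathbf m,a_i\rangle}$. Call a cone $\rho$ \emph{interior} if it meets the interior of $C$.

We use standard consequences of the Bia\l ynicki-Birula decomposition (compare \cite{BH}). The equivariant groups $K_\bT$ and $K^c_\bT$ are free $\Z[M]$-modules of rank $\dim H$. They are dual under the Euler pairing, and they specialize to $K(Y)$ and $K^c(Y)$. The group $K^c_\bT$ is spanned by the classes $\xi^\nu\prod_{i\in\rho}(1-\xi_i^{-1})$ with $\rho$ interior. Restriction to the fixed points embeds it in $\bigoplus_\sigma\Z[\xi_i^{\pm1}:i\in\sigma]$. Hence
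\begin{equation}\label{eq:K}
K^c_\bT=\bigoplus_{\rho\ \mathrm{interior}}I_\rho,\qquad
I_\rho=\prod_{i\in\rho}(1-\xi_i^{-1})\cdot\Z[\xi_i^{\pm1}:i\in\rho].
\end{equation}
For $\nu\in\Z^\sigma$, the class $V_{\sigma,\nu}=\xi^\nu\prod_{i\in\sigma}(1-\xi_i^{-1})$ is a line bundle on the fixed point of $\sigma$.

Let $\widetilde B$ and $\widetilde B^+$ be the inverse images of $B$ and $B^+$ in the universal cover of $T$. We let $\mathbf m$ act by $\log t\mapsto\log t-2\pi\ii\mathbf m$. The functions $\log w_i$ $(i\in\sigma)$ are coordinates on the cover, and we order them compatibly with $\varpi$.

Fix $r>0$ with $r\sum_{i\le m}\|a_i\|<1/2$. Let $\Delta_{\sigma,\nu}$ be the product over $i\in\sigma$ of the following truncated Hankel contours. The variable $w_i$ starts with modulus $r$ and argument $\theta-\pi-2\pi\nu_i$, moves radially to modulus $r/2n$, turns once counterclockwise, and returns radially to modulus $r$. By \eqref{eq:mono} the other monomials of $F$ are $o(1)$ there. So $\Delta_{\sigma,\nu}$ lies in $\widetilde B$, and $f>r/3$ on its boundary. We take $\eta<r/4$.

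\begin{prop}\label{prop:cycles}
The groups $H_n(\widetilde B,\widetilde B^+)$ and $H_n(B,B^+)$ form local systems on $U\times\R_\theta$. There is a flat $\Z[M]$-linear isomorphism $\Delta:K^c_\bT\to H_n(\widetilde B,\widetilde B^+)$ with $\Delta(V_{\sigma,\nu})=\Delta_{\sigma,\nu}$. It induces an isomorphism $K^c(Y)\simeq H_n(B,B^+)$.
\end{prop}

The piecewise linear model used below is related to Abouzaid's tropical localization \cite{Ab}.

\subsection{Local triviality}

As a function of $\log|t|$, the map $p$ is the gradient of $\sum|w_i|$. It is a diffeomorphism from $M_\R$ onto the interior $C^\circ$ of $C$ \cite[\S4.2]{Fu}. Thus $(p,\phi)$, with $\phi=\operatorname{Im}\log t$, identifies the universal cover of $T$ with $C^\circ\times M_\R$. In particular $\widetilde B$ is contractible.

The closure $\bar B$ of $B$ in $T$ is connected. It contains the image of $\Delta_{\sigma,\nu}$, and by Lemma \ref{lem:est} it misses $\{\max|w_i|=R\}$. So that lemma applies at every point of $\bar B$. We use a translation invariant metric on $T$.

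\begin{lem}\label{lem:triv}
On $\bar B$, the form $df$ is bounded away from zero where $f\ge\eta/2$ or $\|p\|=1$. Its restriction to $\partial B$ is bounded away from zero where $|f|\le3\eta$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:est}, $\|df\|\ge\mathrm{const}\cdot\max|w_i|-o(1)$. This proves the first claim. On $\partial B$ it gives $\|df\|\ge C_1>0$, and there $\bigl\|d\|p\|\bigr\|\le C_2$, with $C_1$ and $C_2$ independent of $\eta$.

It remains to bound $df-\varkappa\,d\|p\|$ from below for all real $\varkappa$. Its value on $\sum_{i\in\sigma}\partial/\partial\log|w_i|$ is $f-\varkappa+o(1)(1+|\varkappa|)$. This suffices when $|\varkappa|\ge4\eta$. Otherwise its norm is at least $C_1-4\eta C_2$, which is positive for small $\eta$.
\end{proof}

The derivatives of $f$ and $p$ in the parameters are bounded on $\bar B$. By the lemma and a partition of unity, the coordinate vector fields of $U\times\R_\theta$ have bounded lifts tangent to $\{\|p\|=1\}$ and $\{f=\eta\}$. The metric is complete, so their flows exist. Thus the family $(B,B^+)$ is locally trivial. In the same way, $B\cap\{f>2\eta\}\subset B^+$ is a homotopy equivalence.

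\subsection{Proof of Proposition \ref{prop:cycles}}

The space $U\times\R$ is contractible, and the $\Delta_{\sigma,\nu}$ vary continuously. So we may take $\log x_i$ real, $y=0$ and $\theta=0$. Then $f=f_0+o(1)$ on $B$, where
\[
f_0(p,\phi)=-\sum_i\Psi_i(p)\cos\langle\phi,a_i\rangle .
\]
In these coordinates $B$ and $f_0$ are semialgebraic and independent of $x$. So for small $\eta$, the inclusion $\{f_0>3\eta/2\}\subset\{f_0>0\}$ of subsets of $B$ is a homotopy equivalence. Consider in $B$ the chain
\[
\{f>2\eta\}\subset\{f_0>3\eta/2\}\subset\{f>\eta\}\subset\{f_0>0\}.
\]
Both composites of two consecutive inclusions are homotopy equivalences, so all three inclusions are. Since $f_0$ is homogeneous in $p$, we may drop the condition $\|p\|<1$. We may also add the boundary of the manifold $C\times M_\R$. Thus $\widetilde B^+$ is homotopy equivalent to $O=\{f_0>0\}\subset C\times M_\R$.

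Cover $O$ by the open sets
\[
O_{i,\nu}=O\cap\bigl\{\Psi_i(p)>0,\ |\langle\phi,a_i\rangle+\pi+2\pi\nu|<\pi/2\bigr\}\qquad(i\le m,\ \nu\in\Z).
\]
A finite intersection is non-empty exactly when it has the form $\bigcap_{i\in\rho}O_{i,\nu_i}$ for a cone $\rho$. On such an intersection, shrink the coordinates $\Psi_j(p)$ with $j\notin\rho$ linearly to zero. The function $f_0$ changes linearly and is positive at both ends, so it stays positive. We reach the product of the relative interior of $\rho$ with a convex set. Hence the cover is good.

So $H_*(\widetilde B,\widetilde B^+)$ is computed, $M$-equivariantly, by the augmented chain complex of the nerve. Write the vertex $(i,\nu)$ as $\xi_i^\nu$. The term of degree $l$ is then $\bigoplus_{|\rho|=l}\Z[\xi_i^{\pm1}:i\in\rho]$, and the face maps put $\xi_i=1$. Using $\Z[\xi^{\pm1}]=\Z\oplus(1-\xi^{-1})\Z[\xi^{\pm1}]$, the complex splits over the cones $\rho$. The summand for $\rho$ is $I_\rho$ tensored with the shifted augmented chain complex of the link of $\rho$.

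This link is a sphere of dimension $n-1-|\rho|$ if $\rho$ is interior, and a ball otherwise. Hence the homology is concentrated in degree $n$. There it is the subgroup \eqref{eq:K} of the top chains, when all maximal cones are oriented by $\varpi$.

The $2n$ facets of the cube $\Delta_{\sigma,\nu}$ lie in the sets $O_{i,\nu_i}$ and $O_{i,\nu_i-1}$. So its class is $\prod_{i\in\sigma}(\xi_i^{\nu_i}-\xi_i^{\nu_i-1})=V_{\sigma,\nu}$, up to a sign which depends only on $n$ and which we absorb into $\Delta$. Since the lower homology vanishes, $H_n(B,B^+)$ is the group of $M$-coinvariants, which is $K^c(Y)$. \qed

\section{Periods}\label{sec:periods}

\subsection{Statement}

Increasing $\theta$ by $2\pi$ lowers every $\nu_i$ by one, so it acts on $K^c_\bT$ as multiplication by $\prod\xi_i^{-1}$. By \eqref{eq:s} it acts on the functionals $Z_V$ in the same way. Hence $\Delta(V)\mapsto Z_V$ identifies the flat bundles $\cV^0$ and $\tau^*\QDM(Y)$ on $\lambda\ne0$. We use it to regard $[w_c\varpi]$ as an $H$-valued function.

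\begin{prop}\label{prop:periods}
As $\lambda\to0$, the function $[w_c\varpi]$ has the asymptotic expansion $\Theta(w_c\varpi)|_{\chi=0}$, locally uniformly in $(x,\theta)$.
\end{prop}

We perturb the integrals equivariantly, an idea of Givental used in \cite{Ir1}. The divergence of \eqref{eq:G} is handled by a Cauchy--Heine integral, as in the Ramis--Sibuya theorem.

\subsection{Preliminary}

\begin{lem}\label{lem:growth}
If $\cU$ is small, then $\sA=O(e^{\eta/3|\lambda|})$ uniformly on $\cU$ and on bounded sectors.
\end{lem}

\begin{proof}
We have $\lambda\partial_\lambda L=(\lambda^{-1}E\star{}-\mu)L-L(\lambda^{-1}c_1-\mu)$. At $o$, the operator $E\star$ is the nilpotent operator $c_1$. Choose a norm on $H$ with $\|c_1\|<\eta/8$, and shrink $\cU$ so that $\|E\star\|<\eta/8$. Then apply Gronwall's inequality along rays.
\end{proof}

For $\beta\in N_\C$, let $H_\beta$ be the specialization of $H^*_\bT(IY)$ at $\sum u_ia_i=\beta$. We trivialize this family of vector spaces by choosing a basis on each $Y_b$. For $\beta$ near $0$, the equivariant $\Ch$ identifies $H_\beta$ with the specialization of $K_\bT$ at $\mathbf m\mapsto e^{2\pi\ii\langle\mathbf m,\beta\rangle}$. So the Euler pairing gives functionals $\langle V,\cdot\rangle_\beta$ on $H_\beta$ for $V\in K^c_\bT$. They are holomorphic in $\beta$, and a basis of $K^c_\bT$ gives a basis of functionals.

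For generic $\beta$, an element $g\in H_\beta$ is given by its restrictions $g_{\sigma,b}$ to the fixed points of $IY$. At $\sigma$, the class $u_i$ restricts to $\beta_i^\sigma$ if $i\in\sigma$, and to $0$ otherwise. Let $n_\sigma=|\Z^\sigma/M|$, which is the number of $b$ in $\sigma$. Orthogonality of characters gives
\begin{equation}\label{eq:fix}
\langle V_{\sigma,\nu},g\rangle_\beta=\frac1{n_\sigma}\sum_{b\in\sigma}
\exp\Bigl(2\pi\ii\sum_{i\in\sigma}\nu_i\bigl(\beta_i^\sigma-\Psi_i(b)\bigr)\Bigr)g_{\sigma,b}.
\end{equation}

\subsection{Step 1: Hankel integrals}

Fix a direction $\theta$ for the contours, and let $\arg\lambda$ vary near $\theta$. For generic small $\beta$, define $\sG^\theta_c(\beta)\in H_\beta$ by
\begin{equation}\label{eq:trunc}
\bigl\langle V_{\sigma,\nu},(x/\lambda)^u\sG_c^\theta(\beta)\bigr\rangle_\beta
=(2\pi\ii)^{-n}\int_{\Delta_{\sigma,\nu}}e^{F/\lambda}t^{-\beta}w_c\varpi
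\quad\text{for all }\sigma,\nu .
\end{equation}
Both sides transform in the same way under $M$. So there is a unique solution, by Fourier inversion on $\Z^\sigma/M$.

We have $t^{-\beta}=\prod_{i\in\sigma}(x_i/\lambda)^{\beta^\sigma_i}(w_i/\lambda)^{-\beta^\sigma_i}$ and $\varpi=n_\sigma^{-1}\bigwedge_{i\in\sigma}dw_i/w_i$. With \eqref{eq:mono}, this shows that $\sG_c^\theta(\beta)$ is holomorphic in $q$ on all of $\cU$, including $Q=0$.

To find its Taylor series at $o$, expand $\exp(\sum_{j\notin\sigma}x_jt^{a_j}/\lambda)$. A term with exponents $(\ell_j)_{j\notin\sigma}$ determines $(\ell_i)_{i\in\sigma}$ by $\sum\ell_ja_j=-c$. On the complete Hankel contours, the integral over $w_i$ gives
\[
\frac{(e^{2\pi\ii\nu_i}x_i/\lambda)^{\beta_i^\sigma+\ell_i}}{\Gamma(1+\beta_i^\sigma+\ell_i)} ,
\]
where $\arg x_i$ is increased by $2\pi\nu_i$. Comparing with \eqref{eq:fix}, we obtain exactly the series \eqref{eq:G}, with the $u_i$ equivariant. Truncating the contours changes each Taylor coefficient by an exponentially small term.

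Fix a small generic $\beta_0$. Let $\operatorname{av}$ denote the mean over the circle $\beta=s\beta_0$, $|s|=1$, and put
\[
\Pi^\theta=\sA\operatorname{av}\sG^\theta_c(\beta).
\]
This is holomorphic in $q\in\cU$, and it has three further properties.
\begin{enumerate}
\item[(1)] Each Taylor coefficient of $\Pi^\theta$ at $o$ differs from that of $\Theta(w_c\varpi)|_{\chi=0}$ by an exponentially small term. Indeed, the coefficients of \eqref{eq:G} are holomorphic in $\beta$, so their mean is their value at $0$, and (M2) applies. The coefficients of $\Theta(w_c\varpi)$ are polynomials in $\lambda$, by homogeneity.
\item[(2)] $\Pi^\theta$ is unchanged when $\theta$ and $\arg\lambda$ increase by $2\pi$. Indeed, the $Y_b$-component of $\sG_c^\theta$ is multiplied by $e^{2\pi\ii|b|}$, and $\lambda^{-\mu}$ cancels this.
\item[(3)] For nearby $\theta,\theta'$ we have $\Pi^\theta-\Pi^{\theta'}=O(e^{-\eta/2|\lambda|})$ uniformly on $\cU$. Indeed, the contours differ by a boundary and a chain on which $f>\eta$, and Lemma \ref{lem:growth} applies.
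\end{enumerate}

Cover a punctured disc by finitely many narrow sectors. Let $\delta_l$ be the differences of consecutive $\Pi^\theta$, and let $\mathsf r_l$ be radial segments from $0$ in the overlaps. The function
\[
\Phi(q,\lambda)=\frac1{2\pi\ii}\sum_l\int_{\mathsf r_l}\delta_l(q,\zeta)\frac{d\zeta}{\zeta-\lambda}
\]
has the same jumps as $\Pi^\theta$. By (3), it has an asymptotic expansion in $\cO(\cU)[[\lambda]]\otimes H$, uniformly in $q$.

So $\Pi^\theta-\Phi$ is single-valued and holomorphic on the product of $\cU$ with a punctured disc. By (1), its Taylor coefficients at $o$ are bounded as $\lambda\to0$. Hence its Laurent coefficients of negative order have zero Taylor series at $o$. They vanish, since $\cU$ is irreducible. Thus $\Pi^\theta$ has an asymptotic expansion with coefficients holomorphic on $\cU$. By (1), this expansion is $\Theta(w_c\varpi)|_{\chi=0}$.

\subsection{Step 2: integral cycles}

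Choose a basis $V_l$ of $K^c_\bT$ and, locally in $(x,\theta)$, chains representing the $\Delta(V_l)$. Define $\sG'_c(\beta)$ by \eqref{eq:trunc}, with $V_l$ and these chains in place of $V_{\sigma,\nu}$ and $\Delta_{\sigma,\nu}$. It is holomorphic on the whole disc $\beta=s\beta_0$, $|s|\le1$. By the definition of $Z_V$ we have $[w_c\varpi]=\sA\,\sG'_c(0)$.

Write $V_{\sigma,\nu}$ as a $\Z[M]$-combination of the $V_l$. By Proposition \ref{prop:cycles}, $\Delta_{\sigma,\nu}$ is the same combination of our chains, modulo a boundary and a chain in $\widetilde B^+$. So on $|s|=1$, the difference $\sG'_c-\sG^\theta_c$ is $O(e^{-\eta/|\lambda|})$ up to a power of $|\lambda|$. The mean value property and Lemma \ref{lem:growth} give
\[
[w_c\varpi]=\sA\operatorname{av}\sG'_c(\beta)=\Pi^\theta+O(e^{-\eta/2|\lambda|}).
\]
By the same lemma, other choices of chains change $[w_c\varpi]$ only by such an error. This proves Proposition \ref{prop:periods}. \qed

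\section{The twistor property}\label{sec:twistor}

\subsection{Statement}

For $|\lambda|=1$, let $\kappa$ be the conjugation of $H$ which fixes all $\mathfrak s(V')$. Let $\deg$ be the ordinary degree on $H^*(IY)$, and put $\kappa_0(a)=(-1)^{\deg/2}\inv^*\bar a$. This involution is multiplicative and fixes each $\Ch(\xi_i)$. Put $\omega=-\sum u_i\log|x_i|$, so that $|Q^d|=e^{-\omega\cdot d}$. Then \eqref{eq:s} gives $\kappa=\sA e^{2\omega}\kappa_0\sA^{-1}$.

By \eqref{eq:W}, the filtration $W$ is graded and is stable under $\kappa_0$ and cup products. It is stable under $L$ by flatness. So $W$ is real.

Fix $k$, and put $\sE=\Gr^W_{k-n}H$ and $\kappa'=\lambda^{n-k}\kappa$. Glue the trivial bundle $\sE$ on $|\lambda|\le1$ to its conjugate by $\kappa'$. We get a bundle on $\mathbb P^1$. Its global sections are the holomorphic maps $a$ from the unit disc to $\sE$ for which $\kappa'a$ also extends holomorphically to the disc. The following is the meaning of Theorem \ref{thm:main}(iii); compare \cite{He}.

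\begin{prop}\label{prop:twistor}
For every $x\in U$ this bundle is trivial, and $P_k\bigl(a(\lambda),(\kappa'a')(-\lambda)\bigr)$ is a positive definite Hermitian form on its global sections.
\end{prop}

We compare with an $\mathfrak{sl}_2$-model, as Iritani \cite{Ir2} does for compact targets. The uniform estimate is modelled on the theory of nilpotent orbits \cite{CK}.

\subsection{The model}

Let $h$ act as $\deg-(\dim Y_b-k)$ on the $Y_b$-part of $\sE$, and put $G=\widehat\Gamma/\kappa_0(\widehat\Gamma)$. The ages of $Y_b$ and $\inv Y_b$ add up to $n-\dim Y_b$. Hence
\begin{equation}\label{eq:kappa}
\kappa'=L\,\lambda^{-h/2}e^{2\omega}G\,\lambda^{-h/2}\kappa_0\,L^{-1}.
\end{equation}
The operator $L$ preserves the pairing, $h$ is skew for $P_k$, and $\kappa_0(e^{2\omega}G)=(e^{2\omega}G)^{-1}$. It follows that
\[
P_k\bigl((\kappa'a)(\lambda),(\kappa'a')(-\lambda)\bigr)=\overline{P_k\bigl(a(\lambda),a'(-\lambda)\bigr)}.
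\]
So the form in the proposition and its conjugate are both holomorphic in the disc. The form is therefore constant in $\lambda$ and Hermitian.

The \emph{model} is obtained from \eqref{eq:kappa} by replacing $L$ with $1$, and $G$ with its degree zero part $G_0$. The latter is a positive constant on each $Y_b$.

First consider the model for $\C[\omega]/\omega^2=H^*(\mathbb P^1)$. There $\kappa'$ exchanges the sections $1$ and $\lambda+2\omega$. They trivialize the bundle, and their Gram matrix is twice the identity. The model for $\C[\omega]/\omega^{l+1}$ is the $l$-th symmetric power of this one.

By Proposition \ref{prop:A}(b), $\sE$ is an orthogonal sum of spaces $\mathrm{Prim}_l\otimes\C[\omega]/\omega^{l+1}$, and the form $P_k(\omega^la,G_0\kappa_0a')$ is positive on $\mathrm{Prim}_l$. So the model satisfies Proposition \ref{prop:twistor}. This description also shows that the models for all ample $\omega$ are isomorphic.

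\subsection{Proof of Proposition \ref{prop:twistor}}

By Proposition \ref{prop:A}(b), applying $e^{\ii\omega}$ to the filtration by increasing degree gives a polarized Hodge structure on each $Y_b$-part of $\sE$. Let $\|\cdot\|_\omega$ be the resulting Hodge norm on $\End\sE$. The isomorphisms between the models preserve these norms.

Triviality and positivity persist under small perturbations of the gluing map. So it suffices to prove
\begin{equation}\label{eq:small}
\|L-1\|_\omega=o(1)\quad(1/2\le|\lambda|\le2),\qquad\|G-G_0\|_\omega=o(1).
\end{equation}
Fix an ample class $\omega_0$. For nef $\omega'$, the norm $\|\cdot\|_{\omega_0+\omega'}$ is continuous and semialgebraic in $\omega'$. So it is bounded by a polynomial in $|\omega'|$ times $\|\cdot\|_{\omega_0}$.

\begin{lem}\label{lem:mono}
If $A\in\End\sE$ commutes with a nef class $\omega'$, then $\|A\|_{\omega+\omega'}\le\|A\|_\omega$ for every ample $\omega$.
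\end{lem}

\begin{proof}
The operators $e^{\ii\omega+\zeta\omega'}$ define a polarized variation of Hodge structure on $\operatorname{Im}\zeta\ge0$. The Hodge metric is harmonic, so the logarithm of the norm of the flat section $A$ is subharmonic. It does not depend on $\operatorname{Re}\zeta$, since $A$ commutes with $\omega'$. It is thus a convex function of $\operatorname{Im}\zeta$ with at most logarithmic growth. Such a function is non-increasing.
\end{proof}

The class $\omega-\varrho\omega_0$ is nef for a number $\varrho$ which tends to $\infty$ as $\cU$ shrinks. If $A$ is multiplication by a class of degree $2l>0$, the lemma gives
\[
\|A\|_\omega\le\|A\|_{\varrho\omega_0}=\varrho^{-l}\|A\|_{\omega_0}.
\]
This proves the second part of \eqref{eq:small}.

Write $L=\sum_dQ^dL_d(y,\lambda)$, and let $\omega'$ be nef. Consider the stratum of $\cU$ where $Q^d=0$ whenever $\omega'\cdot d>0$. There $\omega'\star$ is the cup product, by the divisor axiom. So the differential equation for $L$ in the direction $\omega'$ reduces there to $[\omega',L]=0$. Hence $L_d$ commutes with $\omega'$ whenever $\omega'\cdot d=0$.

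Write $\omega=\omega_0+\sum r_l\omega_l$, with $r_l\ge0$ and with fixed rational generators $\omega_l$ of the nef cone. To bound $\|L_d\|_\omega$, Lemma \ref{lem:mono} lets us discard the terms with $\omega_l\cdot d=0$. The remaining $r_l$ are $O(\omega\cdot d)$. Therefore, for a constant $C_3$,
\[
\|L-1\|_\omega\le\|L_0-1\|_{\omega_0}+C_3\sum_{d\ne0}e^{-\omega\cdot d}(1+\omega\cdot d)^{C_3}\|L_d\|_{\omega_0}.
\]
This is $o(1)$, because $L$ converges and equals $1$ at $o$. \qed

\section{End of the proof of Theorem \ref{thm:main}}

\subsection{The general case}

By (M1), we can choose $\dim H$ monomials $w_c$ such that the $\Theta(w_c\varpi)|_{\lambda=\chi=0}$ form a basis of $H$ near a given $x$. By Proposition \ref{prop:periods}, the matrix of the corresponding $[w_c\varpi]$ and its inverse are bounded as $\lambda\to0$. All the other $[w_c\varpi]$ are bounded too.

So the sections of $\cV^0$ near $\lambda=0$ are exactly the bounded holomorphic $H$-valued functions. By the removable singularity theorem, the identification of \S\ref{sec:periods} extends to an isomorphism $\cV^0\simeq\tau^*\QDM(Y)$ on $\C_\lambda\times U$. It matches the lattices by construction. Under it, asymptotic expansion is the map $\Theta|_{\chi=0}$. Hence (i) and (ii) follow from Proposition \ref{prop:formal}. Part (iii) is Proposition \ref{prop:twistor}.

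\subsection{The nef case}

The rank of $\cV$ is the normalized volume of $\Conv(\cA\cup\{0\})$, and $\dim H$ is that of $\{c\in C:|c|\le1\}$. They agree exactly when the second set is convex and contains $\cA$. This is the condition in (iv), and we now assume it. Then $Q^d$ and $y_j$ have non-negative degrees, so $U$ is stable under $x\mapsto x/\varrho$ for $\varrho\ge1$.

Suppose that the part of $F$ on some face not containing $0$ has a critical point $t\in T$. Choose $\mathbf m\in M_\R$ equal to $1$ on the face and smaller on the rest of $\cA$. After moving $t$ along $\mathbf m$, we may assume that the largest $|w_i|$ with $a_i$ in the face is $1$. At the points $(x/\varrho,\varrho^{\mathbf m}t)$ we then have $dF\to0$ and $\max|w_i|\to1$ as $\varrho\to\infty$. This contradicts Lemma \ref{lem:est}. So $U$ lies above $\Sreg$.

By homogeneity, each $\Theta(w_c\varpi)|_{\chi=0}$ is a polynomial in $\lambda$. Thus $\Theta:\cV\to\cV^0$ is holomorphic, flat, and bijective along $\lambda=0$. It is therefore an isomorphism.

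Finally, apply Lemma \ref{lem:triv} to all $x/\varrho$. It shows that the pairs
\[
\bigl(\{\|p\|<\varrho\},\ \{\|p\|<\varrho,\ f>\eta'\}\bigr),\qquad\eta\le\eta'\le\varrho\eta,
\]
form a locally trivial family. Letting $\varrho\to\infty$, we get $H_n(B,B^+)=H_n(T,\{f>\eta'\})$ for all $\eta'\ge\eta$. This is the rapid decay homology. \qed

\subsection{Complements}

\begin{rem}
The proof of Proposition \ref{prop:formal} also identifies $\widehat\cH^0_!$ with $\sH_!$. So the dual of Theorem \ref{thm:main}(ii) is the corresponding statement with compact supports, and it is compatible with $H^*_c(IY)\to H^*(IY)$. This extends the second isomorphism and the commutative diagram of \cite[\S7.5]{Mo}.
\end{rem}

\begin{example}\label{ex}
Let $Y$ be the total space of $\cO_{\mathbb P^1}(-3)$, with $\cA=\{(1,0),(0,1),(-1,3)\}$. Then $\cV$ has rank $3$ and $\cV^0$ has rank $2$. The class $u_1$ has weight $-2$, and the unit has weight $0$. Here $L=1$, and (M2) gives
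\[
\Theta(\varpi)|_{\chi=0}=1+3u_1\sum_{d\ge1}\frac{(3d-1)!}{(d!)^2}(-Q)^d\lambda^{d-1}.
\]
This diverges for every $Q\ne0$. So the projection $\widehat\cV\to\widehat\cV^0$ in Theorem \ref{thm:main}(i) is in general only formal.
\end{example}

\end{document}
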